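\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem*{definition}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}

\title{A Linear Proof of Exponential Subspace Stability\\
for Quantum Stochastic Master Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benoist, Pellegrini and Ticozzi proved that a continuously monitored quantum
system approaches a globally asymptotically stable subspace exponentially fast,
and that its almost sure rate can exceed the rate of the average evolution.
We give a short proof of their theorem, with the same constants. Both almost
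sure bounds come from one nonnegative supermartingale: a linear function of the
state multiplied by an exponential of the measurement record. The proof uses no
Perron--Frobenius theory and never divides by the population outside the target.
As a result, the positivity assumption on the jump operators can be dropped.
\end{abstract}

\section{Introduction}

\textbf{General context:} Dissipation can drive an open quantum system into a
prescribed subspace. When the environment is monitored, there are two speeds to
consider, that of the average state and that of a typical trajectory. Benoist,
Pellegrini and Ticozzi \cite{BPT} bounded both, building on the description of
invariant subspaces in \cite{TV}. Related Lyapunov methods have since been used
for switching control \cite{LGT,LG}, and the diffusive theory is surveyed in
\cite{review}. The works \cite{ABP,BGP} treat a complementary problem in discrete
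time, the selection of one invariant subspace among several. We know of no
simplification of the proof of the full theorem of \cite{BPT}, and our purpose is
to give one.

\bigskip
\noindent\textbf{Dynamics of interest:} Let $\cH$ be a finite dimensional Hilbert
space. A state is an operator $\rho\geq0$ on $\cH$ with $\tr\rho=1$. Fix operators
$H=H^*$ and $C_1,\dots,C_n$, and put
\[
\cL\rho=G\rho+\rho G^*+\sum_jC_j\rho C_j^*,\qquad G=-iH-\frac12\sum_jC_j^*C_j .
\]
The channels $j\leq p$ are diffusive and the channels $j>p$ are counted. To treat
them together, let
\[
\cM_j\rho=\begin{cases}C_j\rho+\rho C_j^*,&j\leq p,\\ C_j\rho C_j^*,&j>p,\end{cases}
\qquad m_j(\rho)=\tr(\cM_j\rho).
\]
The quantum trajectory $(\rho(t))$ starts from a state $\rho_0$ and solves
\begin{equation}\label{sme}
d\rho=\cL\rho\,dt+\sum_{j\leq p}\big(\cM_j\rho-m_j(\rho)\rho\big)dW_j
+\sum_{j>p}\Big(\frac{\cM_j\rho}{m_j(\rho)}-\rho\Big)\big(dN_j-m_j(\rho)dt\big),
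\end{equation}
with coefficients evaluated at $\rho(t-)$. The noises are specified in
Section~\ref{sec:setting}. The average state is
$\hat\rho(t)=\E\rho(t)=e^{t\cL}\rho_0$.

\bigskip
\noindent\textbf{Main results:} Let $\cH=\cH_S\oplus\cH_R$ be an orthogonal
decomposition into nonzero subspaces, with projectors $P_S$ and $P_R$. Denote by
$\cI_S$ and $\cI_R$ the compact convex sets of states supported in $\cH_S$ and
$\cH_R$. We write
\[
X_R=P_RXP_R,\qquad V_K(X)=\tr(KX)\ \text{ for }K=K^*,\qquad V=V_{P_R}.
\]
The function $V$ controls the distance to the target $\cH_S$. Indeed
$\rho-P_S\rho P_S=P_R\rho+P_S\rho P_R$ has trace $V(\rho)$, and
$\|P_R\rho\|_1\leq\|P_R\rho^{1/2}\|_2\|\rho^{1/2}\|_2$, so that for every state
\begin{equation}\label{dist}
V(\rho)\leq\|\rho-P_S\rho P_S\|_1\leq2\sqrt{V(\rho)} .
\end{equation}

\begin{definition}
We call $\cH_S$ invariant in mean if $\hat\rho(t)\in\cI_S$ for all $t$ whenever
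$\rho_0\in\cI_S$, and attractive in mean if $V(\hat\rho(t))\to0$ for every
$\rho_0$. If both hold, it is globally asymptotically stable (GAS) in mean. The
almost sure notions ask the same of almost every path of $(\rho(t))$.
\end{definition}

The definition of GAS displayed in \cite{BPT} mentions only attractivity, although
invariance is used in the proofs. The remark closing Section~\ref{sec:exp} covers
that reading as well.

We shall recover the two qualitative theorems of \cite{BPT} along the way.

\begin{thm}[Mean and almost sure stability]\label{thm:equiv}
Invariance in mean and almost sure invariance are equivalent. So are the two
notions of GAS.
\end{thm}

\begin{thm}[Linear Lyapunov functions]\label{thm:lyap}
For $\cH_S$ to be GAS in mean, it is necessary and sufficient that some $V_K$
vanish on $\cI_S$ and satisfy $V_K(\rho)>0>V_K(\cL\rho)$ at all other states.
\end{thm}

The main theorem involves three constants. Let $\cL_R$ be the map
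$X\mapsto(\cL X)_R$ on the operators of $\cH_R$, and set
\[
\alpha_0=\min_{z\in\operatorname{sp}(\cL_R)}(-\operatorname{Re}z),\qquad
\alpha_0'=\min_{\sigma\in\cI_R}\sum_j\tr(P_SC_j\sigma C_j^*),\qquad
\alpha_1=\inf_{\tau\in\cI_S,\ \sigma\in\cI_R}\alpha(\tau,\sigma).
\]
Here, with $x_j=m_j(\tau)$ and $y_j=V(\cM_j\sigma)$,
\begin{equation}\label{alpha}
\alpha(\tau,\sigma)=\frac12\sum_{j\leq p}(x_j-y_j)^2
+\sum_{j>p}\Big(y_j-x_j+x_j\ln\frac{x_j}{y_j}\Big)\in[0,\infty].
\end{equation}
For $j>p$ we have $x_j,y_j\geq0$, and we read $x\ln(x/y)$ as $0$ if $x=0$ and as
$+\infty$ if $x>0=y$. We also put $\ln0=-\infty$.

\begin{thm}[Exponential stability]\label{thm:main}
Let $\cH_S$ be GAS in mean. Then $\alpha_0>0$ and, for every initial state,
\begin{align}
\limsup_{t\to\infty}\frac1t\ln V(\hat\rho(t))&\leq-\alpha_0,\label{mean}\\
\limsup_{t\to\infty}\frac1t\ln V(\rho(t))&\leq-\alpha_0\quad\text{a.s.},\label{as0}\\
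\limsup_{t\to\infty}\frac1t\ln V(\rho(t))&\leq-(\alpha_0'+\alpha_1)\quad\text{a.s.}\label{as1}
\end{align}
Thus the almost sure rate is at least $\beta_0=\max(\alpha_0,\alpha_0'+\alpha_1)$.
\end{thm}

This is \cite[Theorem 1.3]{BPT} with the constants of \cite[Section 4.1]{BPT}, all
channels being included in the sums. There, \eqref{as1} is proved under the
assumption \textbf{SP} that $(C_j)_R$ is invertible on $\cH_R$ for each $j>p$. We do
not need this assumption.

\begin{cor}\label{cor}
Let $\cH_S$ be GAS in mean, $a<\alpha_0$ and $b<\beta_0$. Then
$\|\rho(t)-P_S\rho(t)P_S\|_1$ is $o(e^{-at/2})$ in $L^1$ and $o(e^{-bt/2})$ almost
surely.
\end{cor}

In \cite{BPT} the two almost sure bounds have separate proofs. For \eqref{as0}, the
generator is perturbed, a Dyson expansion shows that the perturbation is
irreducible, and the Perron--Frobenius theorem for positive maps supplies a
Lyapunov function. For \eqref{as1}, $V(\rho(t))$ is written as a Dol\'eans--Dade
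exponential in terms of the normalized block $\rho_R/V(\rho)$. One must then show
that it never vanishes, control martingales with logarithmic integrands, and prove
that $\alpha$ is continuous. These three steps use \textbf{SP}.

None of these steps occurs below. We multiply the state by $e^{u\cdot Y(t)}$, where
$Y$ is the measurement record and $u$ is a constant vector. The product still has a
linear drift, so every linear Lyapunov inequality for that drift gives a
supermartingale. The choice $u=0$ leads to \eqref{as0}. Since \eqref{alpha} is a
Legendre transform, a separating hyperplane provides a $u$ leading to \eqref{as1}.

The ingredients have earlier sources. The supermartingale for $u=0$ is that of
\cite{BPT}. Integrating along the flow is the classical way to build a Lyapunov
function; see \cite{Damm} for the theory of resolvent positive maps to which it
belongs here. The tilted generator \eqref{tilt} is a standard tool for the
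statistics of measurement records \cite{BG,GL,BHR}. The separation argument is a
usual proof of a minimax theorem \cite{Fan}, and using minimax to find one affine
test between convex families of Gaussian or Poisson laws is an idea from statistics
\cite{GJN}. Our contribution is to derive the stability rates from them.

\bigskip
Section~\ref{sec:det} proves two deterministic inequalities.
Section~\ref{sec:mart} turns any such inequality into a pathwise bound.
Section~\ref{sec:exp} deduces the results above, and Section~\ref{sec:ex} gives two
further consequences.

\section{Deterministic Results--Two Linear Lyapunov Inequalities}\label{sec:det}

We begin with the block structure of an invariant subspace, which is due to
\cite{TV}.

\begin{lem}\label{lem:block}
Let $\cH_S$ be invariant in mean. For every operator $X$ and every $j$,
\begin{equation}\label{block}
(\cL X)_R=\cL_RX_R,\qquad(\cM_jX)_R=(\cM_jX_R)_R,\qquad(e^{t\cL}X)_R=e^{t\cL_R}X_R .
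\end{equation}
\end{lem}
\begin{proof}
Invariance gives $P_R\,e^{t\cL}(P_S)=0$. Differentiating at $t=0$,
\[
P_RGP_S+\sum_jP_RC_jP_SC_j^*=0 .
\]
Multiplying on the right by $P_R$ gives $\sum_j(P_RC_jP_S)(P_RC_jP_S)^*=0$. Hence
$P_RC_jP_S=0$ for all $j$, and then $P_RGP_S=0$. Thus $P_RC_j=(C_j)_R$ and
$P_RG=G_R$, which proves the first two identities. The third follows by iterating
the first.
\end{proof}

\begin{proof}[Proof of $\alpha_0>0$ and of Equation \eqref{mean}]
By GAS and \eqref{block}, $e^{t\cL_R}\sigma\to0$ for all $\sigma\in\cI_R$. These
states span the operators on $\cH_R$, so all eigenvalues of $\cL_R$ have negative
real part, that is, $\alpha_0>0$. The Jordan form of $\cL_R$ gives
\begin{equation}\label{jordan}
V(e^{t\cL}X)=\tr(e^{t\cL_R}X_R)=O(e^{-at})\qquad\text{for all $X$ and all }a<\alpha_0 ,
\end{equation}
which implies \eqref{mean}.
\end{proof}

The first inequality keeps the generator and changes the function $V$.

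\begin{lem}\label{lem:K}
Let $\cH_S$ be GAS in mean and $a<\alpha_0$. There is $K\geq0$ with kernel $\cH_S$
such that $V_K(\cL\rho)\leq-aV_K(\rho)$ for all states $\rho$.
\end{lem}
\begin{proof}
By \eqref{jordan}, used with an exponent between $a$ and $\alpha_0$, we may define
$K$ by
\[
V_K(X)=\int_0^\infty e^{at}\,V(e^{t\cL}X)\,dt .
\]
For a state, the integrand is continuous and nonnegative. It vanishes identically
if the state is in $\cI_S$, and is positive at $t=0$ otherwise. So $K\geq0$ and
$\ker K=\cH_S$. Integration by parts gives $V_K(\cL\rho)=-aV_K(\rho)-V(\rho)$.
\end{proof}

The second inequality keeps $V$ and changes the generator. For $u\in\mathbb R^n$,
let $w_j=u_j$ if $j\leq p$ and $w_j=e^{u_j}-1$ if $j>p$, and define
\begin{equation}\label{tilt}
\cL_u=\cL+\sum_jw_j\cM_j+\frac12\sum_{j\leq p}u_j^2\,\mathrm{Id},\qquad
\mu(u)=\min_{\tau\in\cI_S}u\cdot m(\tau).
\end{equation}

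\begin{lem}\label{lem:u}
Let $\cH_S$ be invariant in mean and $b<\alpha_0'+\alpha_1$. There is
$u\in\mathbb R^n$ such that $V(\cL_u\rho)\leq(\mu(u)-b)V(\rho)$ for all states $\rho$.
\end{lem}
\begin{proof}
For $(\tau,\sigma)\in D=\cI_S\times\cI_R$, let
$F_u(\tau,\sigma)=u\cdot m(\tau)-V(\cL_u\sigma)$. In the notation of \eqref{alpha},
\[
F_u(\tau,\sigma)=-V(\cL\sigma)+\sum_{j\leq p}\Big(u_j(x_j-y_j)-\frac{u_j^2}2\Big)
+\sum_{j>p}\Big(u_jx_j-(e^{u_j}-1)y_j\Big).
\]
This is concave in $u$ and affine in $(\tau,\sigma)$. The supremum over $u_j$ of the
$j$th summand is the $j$th term of \eqref{alpha}, also when $x_j$ or $y_j$ is zero.
Since $\tr(\cL\sigma)=0$ and $P_S\sigma=0$, we have
$-V(\cL\sigma)=\sum_j\tr(P_SC_j\sigma C_j^*)\geq\alpha_0'$. Hence
$\sup_uF_u\geq\alpha_0'+\alpha_1>b$ at each point of $D$.

By compactness, finitely many open sets $\{F_{u^i}>b\}$, $i=1,\dots,k$, cover $D$.
The image of $D$ under $(F_{u^i}-b)_{i\leq k}$ is then a compact convex set disjoint
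from the orthant $(-\infty,0]^k$. A hyperplane separating the two gives weights
$\pi_i\geq0$, of sum one, with $\sum_i\pi_iF_{u^i}\geq b$ on $D$. By concavity,
$u=\sum_i\pi_iu^i$ satisfies $F_u\geq b$ on $D$.

Minimizing over $\tau$ gives $V(\cL_u\sigma)\leq\mu(u)-b$ for all $\sigma\in\cI_R$.
Any state has $\rho_R=V(\rho)\sigma$ for some $\sigma\in\cI_R$, and then
$V(\cL_u\rho)=V(\rho)V(\cL_u\sigma)$ by \eqref{block}.
\end{proof}

The next proof is not needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:lyap}]
Necessity is Lemma~\ref{lem:K} with $a=\alpha_0/2$. Conversely, let $V_K$ be as in
the statement, so that $K\geq0$ and $\ker K=\cH_S$. The states outside $\cI_S$ are
dense, so $V_K(\cL\rho)\leq0$ for all states. Thus $V_K(\hat\rho(t))$ is
nonincreasing and $\cH_S$ is invariant in mean. By compactness,
$V_K\circ\cL\leq-\delta V_K$ on $\cI_R$ for some $\delta>0$. This extends to all
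states by \eqref{block}, because $K=K_R$. Hence $V_K(\hat\rho(t))\to0$, and so
$V(\hat\rho(t))\to0$.
\end{proof}

\section{A Supermartingale for Quantum Stochastic Master Equations}\label{sec:mart}

\subsection{Probability space and measurement record}\label{sec:setting}

We work on a filtered probability space satisfying the usual conditions. In
\eqref{sme}, the $W_j$ are independent Wiener processes, and the $N_j$ are counting
processes with intensities $m_j(\rho(t-))$ and no common jumps. If $j>p$ and
$m_j(\rho)=0$, then $\cM_j\rho=0$ and the $j$th term of \eqref{sme} is read as zero.
The solution is a c\`adl\`ag process of states; see \cite{BH,P} for the construction
of the model. The measurement record is the $\mathbb R^n$-valued process
\[
Y_j(t)=W_j(t)+\int_0^tm_j(\rho(s))\,ds\quad(j\leq p),\qquad Y_j(t)=N_j(t)\quad(j>p).
\]

\subsection{From a linear inequality to a pathwise bound}

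\begin{prop}\label{prop:key}
Let $K\geq0$ have kernel $\cH_S$. Suppose that $u\in\mathbb R^n$ and
$\lambda\in\mathbb R$ satisfy $V_K(\cL_u\rho)\leq\lambda V_K(\rho)$ for all states
$\rho$. Then there is an almost surely finite random variable $\Xi$ such that
\[
V(\rho(t))\leq\Xi\,e^{\lambda t-u\cdot Y(t)}\qquad\text{for all }t\geq0 .
\]
\end{prop}
\begin{proof}
Write $\simeq$ for equality up to the differential of a local martingale. For both
kinds of channel, \eqref{sme} gives
\[
d\rho\simeq\cL\rho\,dt,\qquad dY_j\simeq m_j(\rho)\,dt,\qquad
d[Y_j,\rho]\simeq\big(\cM_j\rho-m_j(\rho)\rho\big)dt .
\]
By It\^o's formula, $Z=e^{u\cdot Y}$ satisfies
$dZ=Z_-\big(\sum_jw_j\,dY_j+\frac12\sum_{j\leq p}u_j^2\,dt\big)$. The integrands $Z_-$
and $\rho_-$ are locally bounded. In the product rule the terms $w_jm_j(\rho)\rho$
cancel, leaving
\[
d(Z\rho)=Z_-\,d\rho+\rho_-\,dZ+d[Z,\rho]\simeq Z\,\cL_u\rho\,dt .
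\]
Therefore the nonnegative process $U(t)=e^{-\lambda t}Z(t)V_K(\rho(t))$ has drift
$e^{-\lambda t}Z\,\big(V_K(\cL_u\rho)-\lambda V_K(\rho)\big)\leq0$. By localization
and Fatou's lemma it is a supermartingale, so $\sup_tU(t)<\infty$ almost surely by
the maximal inequality. Finally $K\geq cP_R$ for some $c>0$, and we take
$\Xi=c^{-1}\sup_tU(t)$.
\end{proof}

\section{Exponential stability}\label{sec:exp}

\subsection{Theorem \ref{thm:main} Equation \eqref{as0} proof}

Let $a<\alpha_0$. Apply Proposition~\ref{prop:key} with $u=0$, $\lambda=-a$ and the
operator $K$ of Lemma~\ref{lem:K}. It gives $V(\rho(t))\leq\Xi e^{-at}$. Let $a$
increase to $\alpha_0$ along a sequence.\hfill\qed

\subsection{Theorem \ref{thm:main} Equation \eqref{as1} proof}

We first check that, for every $u\in\mathbb R^n$,
\begin{equation}\label{lln}
\liminf_{t\to\infty}\frac{u\cdot Y(t)}t\geq\mu(u)\quad\text{a.s.}
\end{equation}
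The intensities are bounded, so the martingale
$M(t)=u\cdot Y(t)-\int_0^tu\cdot m(\rho(s))\,ds$ satisfies $\E M(t)^2\leq Ct$. Doob's
inequality gives
\[
\E\sum_{k\geq0}4^{-k}\sup_{t\leq2^k}M(t)^2\leq4C\sum_{k\geq0}2^{-k}<\infty ,
\]
whence $M(t)/t\to0$ almost surely. By \eqref{as0}, almost surely all limit points of
$\rho(t)$ lie in $\cI_S$, so $\liminf_tu\cdot m(\rho(t))\geq\mu(u)$. This proves
\eqref{lln}.

Now let $b<\alpha_0'+\alpha_1$ and take $u$ from Lemma~\ref{lem:u}. Apply
Proposition~\ref{prop:key} with $K=P_R$ and $\lambda=\mu(u)-b$. It gives
\[
\limsup_{t\to\infty}\frac1t\ln V(\rho(t))
\leq\mu(u)-b-\liminf_{t\to\infty}\frac{u\cdot Y(t)}t\leq-b\quad\text{a.s.}
\]
Letting $b$ increase to $\alpha_0'+\alpha_1$ along a sequence completes the proof of
Theorem~\ref{thm:main}.\hfill\qed

\subsection{Theorem \ref{thm:equiv} and Corollary \ref{cor} proofs}

The process $V(\rho(t))$ is nonnegative and right continuous, with mean
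$V(\hat\rho(t))$. So it almost surely vanishes for all $t$ exactly when its mean
does, and the two notions of invariance agree. GAS in mean implies almost sure GAS
by \eqref{as0}, and the converse holds by dominated convergence.

The almost sure part of the corollary follows from \eqref{dist}, \eqref{as0} and
\eqref{as1}. The $L^1$ part follows from \eqref{dist}, \eqref{mean} and
$\E\sqrt{V(\rho(t))}\leq\sqrt{V(\hat\rho(t))}$.\hfill\qed

\medskip
\noindent\textbf{Remark:} Suppose that $\cH_S$ is attractive in mean but possibly
not invariant. Define $Q\geq0$ by $V_Q(X)=\int_0^\infty e^{-t}V(e^{t\cL}X)\,dt$. Then
$\ker Q\subset\cH_S$. For every state, $V_Q(e^{s\cL}\rho)$ is at most $e^sV_Q(\rho)$
and tends to $0$ as $s\to\infty$. So $\ker Q$ is nonzero, invariant and attractive
in mean, and the population outside it dominates $V$. Hence
Theorem~\ref{thm:main} and Corollary~\ref{cor} hold for $\cH_S$ with the constants
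of $\ker Q$. In particular, attractivity in mean and almost sure attractivity are
also equivalent.

\section{Further stability consequences}\label{sec:ex}

Let $\cH_S$ be GAS. Following \cite[Section 5]{BPT}, add a diffusive channel with
operator $\ell_SP_S+\ell_RP_R$. Its contribution to $(\cL X)_R$ is zero, so GAS,
$\alpha_0$ and $\alpha_0'$ are unaffected. By \eqref{alpha}, $\alpha_1$ increases by
$2(\operatorname{Re}(\ell_S-\ell_R))^2$. The almost sure rate can therefore be made
arbitrarily large at a fixed average rate, whatever the jump operators are. This
now includes a two-level atom whose spontaneous emission is counted. Its jump
operator has zero $R$-block, so \textbf{SP} fails.

Proposition~\ref{prop:key} can also give more than $\beta_0$. Take
$\cH=\mathbb C^3$ with orthonormal basis $e_0,e_1,e_2$, and let $\cH_S=\mathbb Ce_0$,
$H=0$, $p=n=3$ and
\[
C_1=|e_0\rangle\langle e_1|,\qquad C_2=\sqrt3\,|e_0\rangle\langle e_2|,\qquad
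C_3=|e_1\rangle\langle e_1| .
\]
The spectrum of $\cL_R$ is $\{-1,-5/2,-3\}$, and $\alpha_0'=1$. The choice
$\sigma=|e_2\rangle\langle e_2|$ shows that $\alpha_1=0$, so $\beta_0=1$. For
$u=(0,0,-1)$, however, $\mu(u)=0$ and
\[
V(\cL_u\rho)=-\rho_{11}-3\rho_{22}-2\rho_{11}+\tfrac12V(\rho)=-\tfrac52V(\rho).
\]
By Proposition~\ref{prop:key} and \eqref{lln}, the almost sure rate is at least
$5/2$.

\end{document}
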